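\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\DO}{DO}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathrm{A}}
\newcommand{\rA}{{}^{r}\!\mathrm{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\con}{\,{}_{con}}
\newcommand{\cub}{\,{}_{cub}}
\newcommand{\ty}[1]{\textup{\texttt{(#1)}}}
\newcommand{\tyH}[1]{\textup{\texttt{(#1)}}$_{\mathtt{H}}$}

\begin{document}

\title{Reduction of plane quartics by completing the square}
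\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Bommel, Docking, Lercier and Lorenzo Garc\'ia showed how the Dixmier-Ohno
invariants of a plane quartic govern its singularities, and how the
singularities of a GIT-semi-stable reduction govern the stable reduction type.
We give short proofs of both results, without computer algebra or a prior
classification of singular quartics. The second is obtained in every residue
characteristic other than~$2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth plane quartic over a non-archimedean local field. After a
finite extension, $C$ has two natural kinds of reduction. As an abstract curve
of genus $3$, it reduces to a stable curve in the sense of Deligne and
Mumford~\cite{DM}. As a plane curve, it reduces to a quartic that is
semi-stable in the sense of geometric invariant theory (GIT)~\cite{GIT}. The
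first reduction carries the arithmetic of $C$, whereas the second is the one
that the invariants of an equation detect.

Van Bommel, Docking, Lercier and Lorenzo Garc\'ia connect the two
in~\cite{BDLL}. They list the stable reduction types that go with each
singularity type of a GIT-semi-stable reduction, in residue characteristic
$p\neq2,3,5,7$ \cite[Thm.~5.2]{BDLL}. They also recover the singularity type,
as far as this is possible, from the Dixmier-Ohno
invariants~\cite[Thm.~3.2]{BDLL}. Both proofs start from Hui's normal forms
for singular quartics. The first goes through these forms with suitable
changes of variables, and calls on Newton polygon models and Cayley octads for
one of them. The second rests on Gr\"obner basis computations.

More recently, Schwegele, Stern and Wewers~\cite{SSW} proved in all residue
characteristics that the stable reduction is non-hyperelliptic exactly when
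there is a GIT-stable model, and that it is then obtained by replacing cusps
with tails of genus $1$. They use the stable hull of a model, canonical maps
of singular curves and the structure theory of hyperelliptic stable curves
in~\cite{Schwegele}. The resolution of a cusp is made explicit
in~\cite{Wewers}. This approach does not determine the reduction types
attached to tacnodes. In characteristic $0$, the birational geometry behind
the correspondence is described by Hyeon and Lee~\cite{HL}.

Here we obtain both theorems of~\cite{BDLL} by completing a square twice (see
Thm.~\ref{thm:inv} and Thm.~\ref{thm:red}). Globally, a quartic that is
GIT-semi-stable but not GIT-stable can be written as $(xz+q)^2-h$ with $q$ and
$h$ binary forms. Its $18$ possible singularity types are then read from the
roots of $h$. Locally, a model near a double point is a double cover
$w^2=f(u)$, and one blow-up separates the roots of $f$. This blow-up preserves
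the existence of a hyperelliptic involution on the special fibre, although the
generic fibre has none. Hyperelliptic reduction is thus proved by the same
construction that gives the reduction type. We use neither the semi-stable
reduction theorem nor a classification of stable curves.

The individual tools are not new. The blow-up is the usual local stable
reduction of an $\A_n$ point \cite{Hassett,AL,CML,Fedorchuk}, and is one step
in the construction of models from cluster pictures~\cite{DDMM}. For the
double conic we use, as in~\cite{BDLL}, the toggle model of~\cite{LLLR}.
Completing the square at a tacnode is classical, and the degeneration to closed
orbits goes back to Mumford~\cite[Ch.~4, \S2]{GIT} (see also~\cite{HL}). Our
contribution is the observation that these tools suffice.

\subsection*{Structure of the paper}
The two completions of the square are carried out in Sec.~\ref{sec:prelim}.
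The theorem on invariants is stated in Sec.~\ref{sec:inv} and proved in
Sec.~\ref{sec:proofinv}. The theorem on reduction types is stated and proved
in Sec.~\ref{sec:red}; its proof depends on Sec.~\ref{sec:prelim} only.

\begin{remark}
Two points need care when comparing our statements with~\cite{BDLL}. First, we
attach to a singularity type the ideal of relations among the invariants of
quartics of that type, as in \cite[Sec.~3.1]{BDLL}. That paper also supplies
computer files of generators. Our proof needs no generators, and we do not
re-certify those files. Second, three rows of \cite[Tab.~5.1]{BDLL}, read
literally, omit reduction types that do occur. We prove the theorem with these
rows completed (see Rem.~\ref{rem:rows}).
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p\neq2$. A
point of a curve over $k$ has type $\A_{m-1}$ if its complete local ring is
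$k[[u,w]]/(w^2-u^m)$. Nodes, cusps and tacnodes are the types $\A_1$, $\A_2$
and $\A_3$.

For a non-zero $g\in k[u]$, let $E(g)$ be the projective curve obtained from
$w^2=g(u)$ by adding smooth points at infinity. There is one such point if
$\deg g$ is odd and there are two if it is even; the involution $w\mapsto-w$
permutes them transitively. The singular points of $E(g)$ correspond to the
multiple roots of $g$, a root of multiplicity $e$ giving type $\A_{e-1}$.

\subsection{Invariants}\label{sec:git}

A ternary quartic is GIT-unstable if all its $\SL_3$-invariants of positive
degree vanish, and GIT-semi-stable otherwise. A point of multiplicity at least
$3$ makes a quartic unstable. The GIT-stable quartics are those whose singular
points are all nodes or cusps (\cite[Ch.~4, \S2]{GIT}, see also
\cite[Prop.~2.3]{SSW}). The other semi-stable quartics are called
\emph{strictly semi-stable}.

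The thirteen Dixmier-Ohno invariants $I_3,\dots,I_{27}$ generate the algebra
of invariants if $p=0$ \cite{Dixmier,Elsenhans} or $p>13$
\cite[App.~A.2]{BLSR}, and $I_{27}$ is a non-zero constant times the
discriminant. In these characteristics, the map $\DO$ that they define from
the semi-stable locus to $\PP(3,6,\dots,27)$ is the GIT quotient followed by a
closed embedding. It therefore has the following standard
properties~\cite[Ch.~1]{GIT}.
\begin{enumerate}
\item[(Q1)] Closed invariant subsets of the semi-stable locus have closed
  image.
\item[(Q2)] The stable locus is open, and the fibre through a stable quartic
  is its orbit.
\item[(Q3)] Two non-zero forms with closed $\SL_3$-orbits and the same image
  define projectively equivalent curves.
\end{enumerate}

\subsection{Singular quartics}\label{sec:quartics}

The \emph{singularity type} of a reduced quartic records the types of its
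singular points and the degrees of its components. We keep the names
of~\cite{BDLL}. Thus $\A_1^2\A_2$ means two nodes and a cusp, and a prefix $r$
marks a reducible curve. Where needed, $con$ and $cub$ distinguish two conics
from a line and a cubic. A double smooth conic has type $c^2$.

A stable quartic is either irreducible with at most three singular points, or
a transversal union of a line and an irreducible cubic, of two conics, of a
conic and two lines, or of four lines. This gives the $16$ types in the upper
part of Tab.~\ref{tab:red}. One equation covers all remaining semi-stable
quartics.

\begin{lemma}\label{lem:form}
Let $X\colon F=0$ be a semi-stable quartic with a singular point $P$ that is
neither a node nor a cusp. In suitable coordinates, $P=(0:0:1)$ and
\begin{equation}\label{eq:form}
  F=\bigl(xz+q(x,y)\bigr)^2-h(x,y),
\end{equation}
where $q_0=q(0,1)$ and $h_0=h(0,1)$ are not both zero. If $h=0$, then $X$ has
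type $c^2$. Otherwise, put $d=\deg h(1,y)$ and $E(h)=E(h(1,y))$. Then $P$ has
type $\A_{7-d}$, and the following hold.
\begin{enumerate}
\item[(i)] If $h_0\neq q_0^2$, the normalisation of $X$ at $P$ is $E(h)$, and
  the points above $P$ are its points at infinity.
\item[(ii)] If $h_0=q_0^2$, then $d=4$, and $X$ is the union of the line
  $L\colon x=0$ and a cubic isomorphic to $E(h)$. The two points at infinity
  of $E(h)$ are its points on $L$, namely $P$ and a node of~$X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $P$ is a double point with a single tangent, so we can write
$F=x^2z^2+zF_3(x,y)+F_4(x,y)$. Since $P$ is not a cusp, $F_3=2xq$ for some
$q$, which gives~\eqref{eq:form}. We have
\begin{equation}\label{eq:limit}
  F_0:=\lim_{t\to0}F(tx,y,t^{-1}z)=(xz+q_0y^2)^2-h_0y^4,
\end{equation}
and $F_0$ has the same invariants as $F$. As $x^2z^2$ is unstable,
$(q_0,h_0)\neq(0,0)$. In particular the conic $xz+q=0$ is smooth when $h=0$.

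Let $h\neq0$. In the chart $z=1$, take $y$ and $w=x+q$ as local coordinates at
$P$, with weights $1$ and $4-d/2$. Then $x=w-q_0y^2+\cdots$ has weight at
least $2$. If $d<4$, then $q_0\neq0$ and the initial form of $x$ is $-q_0y^2$.
In all cases the initial form of $F=w^2-h$ is therefore $w^2-cy^{8-d}$ with
$c\neq0$. Weierstrass preparation in $w$ and completing the square show that
$P$ has type $\A_{7-d}$.

In the chart $x=1$, the curve is $(z+q(1,y))^2=h(1,y)$, the affine part of
$E(h)$. Moreover $F(0,y,z)=(q_0^2-h_0)y^4$, which proves (i). In case (ii),
$q_0$ and $h_0$ are non-zero, $x$ divides $F$, and the cubic $F/x$ restricts
on $L$ to $y^2(2q_0z+c'y)$ for some $c'$. This cubic is smooth at $P$, because
$P$ is a double point of $X$, and it meets $L$ transversally at one other
point.
\end{proof}

The type of $X$ can now be read from the multiple roots of $h(1,y)$, as in
Tab.~\ref{tab:types}. We group the strictly semi-stable types into three
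\emph{families}, each named after its first member.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lllllll}
\toprule
&&\multicolumn{5}{c}{Multiplicities of the multiple roots of $h(1,y)$}\\
Family & Case & none & $2$ & $2,2$ & $3$ & $4$\\
\midrule
$[\A_3]$ & $d=4$, $h_0\neq q_0^2$ & $\A_3$ & $\A_1\A_3$ & $\rA_1^2\A_3\con$
  & $\A_2\A_3$ & $\rA_3^2$\\
\midrule
$[\rA_1\A_3]$ & $d=4$, $h_0=q_0^2$ & $\rA_1\A_3$ & $\rA_1^2\A_3\cub$
  & $\rA_1^3\A_3$ & $\rA_1\A_2\A_3$ & $\rA_1\A_3^2$\\
\midrule
$[\A_4]$ & $d=3$ & $\A_4$ & $\A_1\A_4$ & & $\A_2\A_4$ &\\
 & $d=2$ & $\A_5$ & $\rA_1\A_5$ &&&\\
 & $d=1$ & $\A_6$ &&&&\\
 & $d=0$ & $\rA_7$ &&&&\\
 & $h=0$ & $c^2$ &&&&\\
\bottomrule
\end{tabular}
\smallskip
\caption{The strictly semi-stable quartics}\label{tab:types}
\end{table}

\subsection{Stable reduction at a double point}\label{sec:local}

Let $R$ be a complete discrete valuation ring with uniformiser $\pi$ and
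residue field $k$. We pass freely to finite extensions of its fraction field.
A \emph{model} is a flat projective curve $\cX$ over $R$, and $X$ denotes its
special fibre.

\begin{lemma}\label{lem:local}
Let $P\in X$ have type $\A_{m-1}$. Then
\[
  \widehat{\cO}_{\cX,P}\cong R[[u,w]]/\bigl(w^2-f_P(u)\bigr)
\]
for a monic polynomial $f_P\equiv u^m\pmod\pi$. The singular points of the
geometric generic fibre that specialise to $P$ correspond to the multiple
roots of $f_P$, a root of multiplicity $e$ giving type~$\A_{e-1}$.
\end{lemma}

\begin{proof}
By flatness, the ring is $R[[u,w]]/(\Phi)$ with $\Phi\equiv w^2-u^m$.
Weierstrass preparation in $w$ and completing the square replace $\Phi$ by
$w^2-\varphi(u)$, with $\varphi\equiv u^m$. Preparation in $u$ writes
$\varphi$ as a unit times $f_P$. This unit is a square, and we absorb it in
$w$. The last assertion follows by completing along the sections of $\cX$
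through $P$, over finite extensions of $R$.
\end{proof}

Let $P\in X$ have type $\A_{m-1}$ with $m\geq3$. A \emph{replacement at $P$}
is the following operation on $X$. Normalise $X$ at $P$, and take a polynomial
$g\in k[u]$ of degree $m$ with at least two distinct roots. Then glue the
points above $P$ to the points at infinity of $E(g)$, forming one or two
nodes.

\begin{lemma}\label{lem:blowup}
Suppose that $X$ is reduced and that the generic fibre $C$ is smooth. For $P$
as above, $C$ has, over a finite extension, a model whose special fibre is
obtained from $X$ by a replacement at~$P$.
\end{lemma}

\begin{proof}
The roots of $f_P$ are distinct by Lem.~\ref{lem:local}. Translate $u$ so that
one of them is $0$, and write a root of least valuation as $\rho^2$. Then
$f_P=\prod_i(u-\rho^2b_i)$, where the $b_i\in R$ include $0$ and $1$. Let $g$
be the monic polynomial with roots $\bar b_1,\dots,\bar b_m$.

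The ideal $(u,\rho^2)$ defines a closed subscheme of $\cX$ supported at $P$.
Blow it up and normalise. This changes nothing away from $P$, since a model
with smooth generic fibre and reduced special fibre is normal. Both operations
commute with completion, as $\cX$ is excellent. Above $P$ we thus have the
normalised double cover of the blow-up of $\Spec R[[u]]$, which has two
charts.

In the chart $u=\rho^2\xi$, the function $\eta=w/\rho^m$ satisfies
$\eta^2=\prod_i(\xi-b_i)$. This equation has reduced special fibre, so it
defines the normalisation. Its special fibre is the affine part of $E(g)$.

In the chart $us=\rho^2$, only the point $u=s=0$ remains to be examined. There
\[
  w^2=u^m\prod\nolimits_i(1-b_is),
\]
and the product is the square of a unit in $R[[u,s]]/(us-\rho^2)$. For even
$m$, the normalised cover consists of two copies of this ring. For odd $m$, it
is $R[[\alpha,\beta]]/(\alpha\beta-\rho)$, with $u=\alpha^2$ and $s=\beta^2$.
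So the strict transform of $X$ and the exceptional curve meet in nodes. In
particular both are smooth at these points. Hence the former is the
normalisation of $X$ at $P$, and the latter is $E(g)$.
\end{proof}

All roots of $g$ have multiplicity less than $m$. So if every singular point
of $X$ has some type $\A_n$, finitely many replacements lead to a model with
nodal special fibre. The stable reduction is the \emph{stabilisation} of this
fibre, obtained by repeatedly contracting the smooth rational components that
meet the others in at most two points \cite[Sec.~10.3]{Liu}.

Call a connected projective curve $X$ with only $\A_n$ singularities
\emph{hyperelliptic} if it has an involution $\iota$ with finitely many fixed
points, such that $X/\iota$ is a nodal curve of arithmetic genus $0$ and the
non-nodal singular points of $X$ lie above smooth points of $X/\iota$. For
stable curves this is the usual definition, and it describes the closure of
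the hyperelliptic locus in $\overline{\mathcal M}_g$
\cite[Thm.~5.5]{Schwegele}. Since $p\neq2$, the quotient has genus $0$ exactly
when $\iota$ acts as $-1$ on $H^1(X,\cO_X)$, or dually on $H^0(X,\omega_X)$.

\begin{lemma}\label{lem:hyp}
Replacements and stabilisation preserve hyperellipticity.
\end{lemma}

\begin{proof}
Near a non-nodal singular point $P$, the curve is a double cover
$w^2=\varphi(u)$ of a smooth curve, with $\iota(w)=-w$. So $\iota$ permutes
the branches at $P$ transitively, and its lift to the normalisation at $P$
glues with the involution of $E(g)$. The new quotient is $X/\iota$ with a line
attached at the image of $P$. The singular points of $E(g)$ lie above other
points of that line.

Stabilisation is canonical and does not change $H^1(\cO)$. So $\iota$ descends
to the stable curve, with finitely many fixed points and a nodal quotient of
genus $0$.
\end{proof}

\section{Singularity types and invariants}\label{sec:inv}

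In this section and the next, $p=0$ or $p>13$. For a semi-stable type $\tau$,
let $S_\tau$ be the set of quartics of type $\tau$ over $k$. Let $V(\tau)$ be
the zero set of the homogeneous relations that the Dixmier-Ohno invariants
satisfy on $S_\tau$, that is, the closure of $\DO(S_\tau)$. The following
procedure is \cite[Alg.~1]{BDLL}.

\begin{algorithm}\label{alg}
The input is the list of invariants of a quartic $F$. Return ``smooth'' if
$I_{27}\neq0$, and ``unstable'' if all invariants vanish. Otherwise test
whether $\DO(F)\in V(\tau)$ for the following types $\tau$, row by row and
from left to right:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
 \rA_1^6, & \A_2^3, & [\A_4], & [\rA_1\A_3],\\
 \rA_1^5, & \rA_1^3\A_2, & \A_1\A_2^2, & [\A_3],\\
 \A_1^2\A_2, & \A_2^2, & \rA_1^4\cub, & \rA_1^4\con,\\
 \A_1^3, & \A_1\A_2, & \rA_1^3, &\\
 \A_2, & \A_1^2. &&
\end{array}
\]
At the first success, return $\tau$, or its whole family if $\tau$ is in
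brackets. If every test fails, return $\A_1$.
\end{algorithm}

In~\cite{BDLL} the set $V(\A_1^2)$ is enlarged by $V(\A_2)$. This has no
effect on the output, since $\A_2$ is tested first.

\begin{theorem}[{\cite[Thm.~3.2]{BDLL} for $p=0$}]\label{thm:inv}
The singularity type of a plane quartic over $k$ is one of those that
Alg.~\ref{alg} returns from its invariants.
\end{theorem}

\section{Proof of Theorem~\ref{thm:inv}}\label{sec:proofinv}

The smooth and unstable cases hold by Sec.~\ref{sec:git}, so let
$X\colon F=0$ be singular and semi-stable. By (Q1) we have
$V(\tau)=\DO(\overline{S_\tau})$, where the closure is taken in the
semi-stable locus. As $S_\tau$ is constructible, each quartic in
$\overline{S_\tau}$ is the special fibre of a quartic $\cX$ over $k[[t]]$
whose geometric generic fibre has type $\tau$. We apply Lem.~\ref{lem:local}
to such models.

\subsection{Stable quartics}
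Let $X$ be stable of type $\sigma$. By (Q2), it passes the test for $\tau$
exactly when $X\in\overline{S_\tau}$. So it lies in $V(\sigma)$ and fails the
three tests in brackets.

For a stable type, let $\mu$ be the number of nodes plus twice the number of
cusps. The five rows of the list have $\mu=6,5,4,3,2$, and $\mu(\A_1)=1$. It
is therefore enough to show that $X\in\overline{S_\tau}$ and
$\mu(\tau)\geq\mu(\sigma)$ imply $\tau=\sigma$.

Take a model $\cX$ as above. Each $f_P$ has degree $m=2$ or $3$, so it has at
most one multiple root. If that root has multiplicity $e$, then $P$
contributes $e-1$ to $\mu(\tau)$, and it always contributes $m-1$ to
$\mu(\sigma)$. The inequality thus forces $f_P=(u-a_P)^m$ at every singular
point $P$. Hence $\sigma$ and $\tau$ have the same nodes and cusps. Moreover
$\cX$ is a constant family formally at each $P$, so its normalisation is
smooth and proper over the base and normalises both fibres. The geometric
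fibres of a smooth proper family have the same connected components, and the
degree of $\cO(1)$ on each is constant. So the components have the same
degrees, and $\tau=\sigma$.

\subsection{Strictly semi-stable quartics}
Write $F$ as in~\eqref{eq:form}. By~\eqref{eq:limit}, its invariants depend
only on $q_0$ and $h_0$. A general choice of the other coefficients of $h$
gives the first type in the family of $X$, so $X$ passes the test for its own
family.

The $\SL_3$-orbit of $F_0$ is closed. Indeed, by Kempf's theorem
\cite[Thm.~3.4, Cor.~3.5]{Kempf}, the stabiliser of a vector with non-closed
orbit lies in a parabolic subgroup, each maximal torus of which contains a
one-parameter subgroup taking the vector to a limit outside its orbit. Now
$F_0$ is fixed by $\operatorname{diag}(t,1,t^{-1})$, and the only maximal
torus containing this subgroup is the diagonal one. A diagonal one-parameter
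subgroup with weight $r$ on $y$ has weights $-2r$, $r$, $4r$ on $x^2z^2$,
$xy^2z$, $y^4$. The first monomial and at least one of the others occur in
$F_0$. So a limit exists only for $r=0$, and it is then $F_0$ itself.

The curve $F_0=0$ is a double conic for the family $[\A_4]$, a conic with two
tangent lines for $[\rA_1\A_3]$, and a pair of distinct smooth conics for
$[\A_3]$. By (Q2) and (Q3), each family is thus a union of fibres of $\DO$.
The first two configurations are unique up to projective equivalence, so
$V(\A_4)$ and $V(\rA_1\A_3)$ are points, reached only by their own families.
Five earlier tests remain to be excluded.

The types $\rA_1^6$ and $\A_2^3$ are single stable orbits, so $X$ fails their
tests by (Q2). This is clear for four lines in general position. Three cusps
are not collinear, by B\'ezout's theorem, and we place them at the coordinate
points. The quartic is then $Q(yz,zx,xy)$, where $Q$ is a smooth conic tangent
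to the three coordinate lines. The dual conics $a\,yz+b\,zx+c\,xy$, with
$abc\neq0$, form one orbit under the diagonal torus.

The tests for $\rA_1^5$, $\rA_1^3\A_2$ and $\A_1\A_2^2$ precede only the
family $[\A_3]$. Since this family is a union of fibres, it suffices to show
that it avoids the three closures $\overline{S_\tau}$. Containing a line is a
closed condition. It holds for the first two types, and it fails in $[\A_3]$
because it fails for $F_0$. Finally, suppose that a quartic in $[\A_3]$ is a
limit of quartics of type $\A_1\A_2^2$. Each $f_P$ has degree at most $4$, so
a triple root leaves no room for another multiple root. The limit must then
have three singular points, two of which are not nodes. No type in the first
row of Tab.~\ref{tab:types} has this property. \qed

\section{Singularity types and reduction types}\label{sec:red}

\subsection*{Notation}
Let $K$ be a complete discretely valued field of residue characteristic
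$p\neq2$, with valuation ring $R$ and uniformiser $\pi$. All types are
geometric, so we may enlarge $K$ and assume that its residue field is $k$.

Reduction types are named as in~\cite{BDLL}. A digit is a component of that
geometric genus, and \texttt{n} is a node on it. The letters \texttt{e} and
\texttt{m} denote a smooth and a nodal tail of arithmetic genus $1$, and we
write \texttt{t} for either. The signs \texttt{=}, \texttt{-{}-{}-} and
\texttt{-{}-{}-{}-} stand for two, three and four intersection points, and
\texttt{Z} is \texttt{0=0}. The types \ty{CAVE} and \ty{BRAID} are those of a
conic with two lines and of four lines, in general position. A subscript
$\mathtt H$ means hyperelliptic, and its absence means non-hyperelliptic.

A \emph{half} is one of \texttt{1}, \texttt{0n}, \texttt{Z}, \texttt{0e},
\texttt{0m}. Joining two halves at two points gives $15$ distinct types
\ty{X=Y}, one for each unordered pair.

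\subsection{The correspondence}

\begin{theorem}[{cf.\ \cite[Thm.~5.2]{BDLL}}]\label{thm:red}
Let $C\colon F=0$ be a smooth plane quartic over $K$, where $F$ has
coefficients in $R$ and GIT-semi-stable reduction $\bar F$. Then the
singularity type of $\bar F$ and the stable reduction type of $C$ are related
as in Tab.~\ref{tab:red}.
\end{theorem}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll@{\qquad\qquad}ll}
\toprule
Singularities & Reduction & Singularities & Reduction\\
\midrule
smooth & \ty{3} & $\rA_1^6$ & \ty{BRAID}\\
$\A_1$ & \ty{2n} & $\A_2$ & \ty{2t}\\
$\A_1^2$ & \ty{1nn} & $\A_1\A_2$ & \ty{1nt}\\
$\A_1^3$ & \ty{0nnn} & $\A_1^2\A_2$ & \ty{0nnt}\\
$\rA_1^3$ & \ty{1-{}-{}-0} & $\rA_1^3\A_2$ & \ty{0-{}-{}-0t}\\
$\rA_1^4\con$ & \ty{0-{}-{}-{}-0} & $\A_2^2$ & \ty{1tt}\\
$\rA_1^4\cub$ & \ty{0-{}-{}-0n} & $\A_1\A_2^2$ & \ty{0ntt}\\
$\rA_1^5$ & \ty{CAVE} & $\A_2^3$ & \ty{0ttt}\\
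\midrule
\multicolumn{2}{l}{Singularities} & \multicolumn{2}{l}{Reduction}\\
\midrule
\multicolumn{2}{l}{$\A_3$ or $\rA_1\A_3$} & \multicolumn{2}{l}{\tyH{1=*}}\\
\multicolumn{2}{l}{$\A_1\A_3$ or $\rA_1^2\A_3\cub$} & \multicolumn{2}{l}{\tyH{0n=*}}\\
\multicolumn{2}{l}{$\rA_1^2\A_3\con$ or $\rA_1^3\A_3$} & \multicolumn{2}{l}{\tyH{Z=*}}\\
\multicolumn{2}{l}{$\A_2\A_3$ or $\rA_1\A_2\A_3$} & \multicolumn{2}{l}{\tyH{0t=*}}\\
\multicolumn{2}{l}{$\rA_3^2$ or $\rA_1\A_3^2$} & \multicolumn{2}{l}{\tyH{*=*}}\\
\multicolumn{2}{l}{family $[\A_4]$, including $c^2$} & \multicolumn{2}{l}{hyperelliptic}\\
\bottomrule
\end{tabular}
\smallskip
\caption{Reduction types; each \texttt{*} is an arbitrary half}\label{tab:red}
\end{table}

\begin{remark}\label{rem:rows}
In \cite[Tab.~5.1, Rem.~5.3]{BDLL}, wildcards are matched against labels
written in a fixed order. Read in that way, the row $\A_3$ there omits
\tyH{Z=1}, and the rows $\rA_3^2$ and $\rA_1\A_3^2$ omit \tyH{0e=0e},
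\tyH{0m=0e} and \tyH{0m=0m}. All these cases occur, by Sec.~\ref{sec:examples}
(compare also the end of \cite[Sec.~5.2.3]{BDLL}). The two tables agree
otherwise.
\end{remark}

Every smooth quartic has a GIT-semi-stable model over a finite
extension~\cite[Prop.~3.13]{LLLR}. The invariants of such a model are integral
and do not all reduce to zero. Combining the two theorems, we get the
following version of \cite[Cor.~5.5]{BDLL}, in which the sets $V(\tau)$ are
taken over $k$.

\begin{corollary}
Let $p=0$ or $p>13$, and let $C\colon F=0$ be a smooth plane quartic over $K$.
Apply Alg.~\ref{alg} to the reduction of the point $\DO(F)$ of
$\PP(3,6,\dots,27)$. Then the stable reduction type of $C$ is attached by
Tab.~\ref{tab:red} to one of the types returned.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:red}}\label{sec:proofred}

Let $X$ be the quartic $\bar F=0$. There are three cases.

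\subsubsection{Nodes and cusps}
Apply Lem.~\ref{lem:blowup} at each cusp. The cubic $g$ has no triple root, so
$E(g)$ is a tail \texttt{e} or \texttt{m}. The new special fibre $Y$ is nodal,
and consists of these tails attached to the normalisation $X'$ of $X$ at its
cusps. Recall that $\omega_X=\cO_X(1)$. A component of $X$ of degree $n$ with
$c$ cusps thus gives a component on which $\omega_Y$ has degree $n-c$, which
is positive since $c\leq(n-1)(n-2)/2$ and $n\leq4$. So $Y$ is stable. Its type
is that of $X$ with each cusp traded for a tail, as in the upper part of
Tab.~\ref{tab:red}.

Suppose that $Y$ has a hyperelliptic involution $\iota$. It acts as $-1$ on
$H^0(Y,\omega_Y)$. Each tail is the support of a section of $\omega_Y$, and is
therefore mapped to itself. So $\iota$ preserves $X'$ and fixes each point
above a cusp, where it sends a suitable local parameter $s$ to $-s$. The
subring $k[[s^2,s^3]]$ is preserved by $\iota$ and has the same invariants as
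$k[[s]]$. Hence $\iota$ descends to $X$, and
$X/\iota=X'/\iota\subseteq Y/\iota$ has genus $0$. Thus $\iota$ acts as $-1$
on $H^0(X,\omega_X)$. These sections embed $X$ in the plane, so $\iota$ is the
identity on $X$, a contradiction.

\subsubsection{Tacnodes and higher double points}\label{sec:tacnode}
Let $X$ be reduced and strictly semi-stable. Write $\bar F$ as in
Lem.~\ref{lem:form}, and apply Lem.~\ref{lem:blowup} at $P$. In case (i), the
new special fibre is
\[
  Y=E(h)\cup E(g),\qquad \deg g=8-d,
\]
glued along the points at infinity. In case (ii) it is the same curve with the
line $L$ inserted at one of the two nodes. Later replacements do not touch $L$
and stabilisation contracts it, so we may ignore it. The involutions of $E(h)$
and $E(g)$ glue, with quotient two lines meeting at infinity. So $Y$ is
hyperelliptic, and by Lem.~\ref{lem:hyp} so is the stable reduction. This
settles the case $d<4$.

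If $d=4$, each of $E(h)$ and $E(g)$ produces one half, according to the
multiple roots of its quartic polynomial. No multiple root gives \texttt{1},
one double root gives \texttt{0n}, and two double roots give \texttt{Z}. A
triple root gives a rational curve with a cusp, which a replacement turns into
\texttt{0e} or \texttt{0m}. A fourfold root is possible only for $h$. Then
$E(h)$ consists of two smooth rational curves meeting at a tacnode. A
replacement there adds a curve $E(g')$, where $g'$ is a quartic with no
fourfold root, and the two rational curves are contracted. So we obtain one of
the five halves again. The five columns of Tab.~\ref{tab:types} now give the
five tacnodal rows of Tab.~\ref{tab:red}.

\subsubsection{The double conic}
Write $F=Q^2-\pi^nG$ with $n\geq1$ and $\bar Q$ a smooth conic. If
$\bar G=\bar Q\bar H$, replacing $Q$ by $Q-\pi^nH/2$ increases $n$. This cannot
go on forever, because $R$ is complete and $F$ is not a square. So we may
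assume that $\bar Q\nmid\bar G$. After adjoining $\epsilon=\pi^{n/2}$, consider
\[
  Q=\epsilon\,w,\qquad w^2=G\qquad\text{in }\PP(1,1,1,2)_R .
\]
This scheme avoids the vertex and is a complete intersection of dimension one
in each fibre. It is therefore flat, and is a model of $C$. Its special fibre
is the double cover $w^2=\bar G$ of the conic $\bar Q=0$, on which $\bar G$
does not vanish identically. That curve is reduced and connected, has only
$\A_n$ singularities, and is hyperelliptic. By Lem.~\ref{lem:blowup} and
Lem.~\ref{lem:hyp}, the stable reduction is hyperelliptic. \qed

\subsection{Examples}\label{sec:examples}

We finally check that every possibility in the tacnodal rows occurs. To the
halves \texttt{1}, \texttt{0n}, \texttt{Z}, \texttt{0e}, \texttt{0m} attach
the binary quartics $H$ for which $H(1,y)$ is, respectively,
\[
  y^4-1,\quad y^2(y^2-1),\quad (y^2-1)^2,\quad (y-1)\,y\,(y^2-\pi),\quad
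  (y-1)\,y\,(y-\pi)(y-\pi^2).
\]
Choose two halves, with forms $H_1$ and $H_2$, and let $\gamma\in\{0,1\}$. For
$\epsilon$ a high power of $\pi$, put
\[
  F=(xz+\gamma y^2)^2+y^4-H_1(\epsilon x,y)-H_2(\epsilon z,y)
    +\theta\,(x^4+y^4+z^4).
\]
Since the Fermat quartic is smooth, we can choose $\theta\in\epsilon^6R$ so
that $F$ is smooth. The reduction $(xz+\gamma y^2)^2-y^4$ has type $\rA_3^2$
for $\gamma=0$, and $\rA_1\A_3^2$ for $\gamma=1$.

A second model of the same curve is
\[
  F(x/\epsilon,y,\epsilon z)\equiv(xz+\gamma y^2)^2-H_1(x,y)
  \pmod{\epsilon^2}.
\]
By Sec.~\ref{sec:tacnode}, it shows that one half of the stable reduction is
the one attached to $H_1$. In the last two cases, the cubic $f_P$ at the cusp
is congruent modulo $\epsilon^2$ to $y(y^2-\pi)$ or to $y(y-\pi)(y-\pi^2)$, so
the tail in Lem.~\ref{lem:blowup} is indeed smooth or nodal respectively.
Likewise, one half is the one attached to $H_2$. If $H_1\neq H_2$, this
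determines the type. If $H_1=H_2$, the symmetry $x\leftrightarrow z$ of $F$
exchanges the two tacnodes of $\bar F$, and hence the two halves that arise
from them. So all $15$ types occur for $\rA_3^2$ and for $\rA_1\A_3^2$, and
the second model realises every entry of the other four tacnodal rows.

\end{document}
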